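\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tube}{\mathcal T}
\newcommand{\Of}{\Omega_{\rm f}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\fD}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{The Gross--Pitaevskii limit for bosons in a quantum waveguide}
\author{Claude}
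\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the one-dimensional cubic Schr\"odinger equation from the dynamics of $N$ bosons in a bent and twisted tube of width $\eps$. The pair potential may be any radial function with values in $[0,\infty]$ whose scattering length is $O(\eps^2/N)$. This includes the Gross--Pitaevskii scaling, hard spheres, and potentials of infinite range. The limits $N\to\infty$ and $\eps\to0$ may be taken at any relative speed, and the initial condensate only needs to have bounded energy per particle. We obtain an explicit error bound, and a formula for the coupling constant that covers moderate confinement, strong confinement and the crossover between them. Soft potentials with an attractive part are treated under a stability condition. The proof rests on an operator that removes one particle together with its correlations and approximately intertwines the $n+1$-particle and the $n$-particle dynamics.
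\end{abstract}

\section{Introduction}

Let $\tube_\eps\subset\R^3$ be a tube of width $\eps$ around a curve $c$, and let $N$ bosons move in it under the Hamiltonian
\begin{equation}\label{H}
H(t)=\sum_{j=1}^N\Big(-\Delta_{z_j}+\eps^{-2}V^\perp(y_j)+V(t,z_j)\Big)+\sum_{i<j}w(z_i-z_j)
\end{equation}
with Dirichlet boundary conditions. Here $y$ is the rescaled transverse coordinate, $V^\perp$ is a confining potential and $V$ is an external field. A cloud of length one has density of order $N/\eps^2$. Its interaction energy per particle is therefore of order one if the scattering length of $w$ is of order
\[
\sigma:=\eps^2/N .
\]
The standard examples are
\begin{equation}\label{scaled}
w=\sigma\mu^{-3}v(\,\cdot\,/\mu),\qquad \mu=\sigma^\beta,\qquad 0<\beta\le1 .
\end{equation}
The endpoint $\beta=1$ is the Gross--Pitaevskii regime, in which the range of $w$ is comparable to its scattering length.

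Informally, our result is as follows. Let $\chi$ be the transverse ground state. If almost all particles initially occupy the state $\Phi_0(x)\chi(y)$, and the energy per particle above the transverse ground state energy is bounded, then at time $t$ almost all particles occupy $\Phi(t,x)\chi(y)$, where
\begin{equation}\label{NLS}
\ii\partial_t\Phi=\Big(-\partial_x^2+V_{\rm geom}(x)+V(t,c(x))+b|\Phi|^2\Big)\Phi,\qquad\Phi(0)=\Phi_0 .
\end{equation}
The potential $V_{\rm geom}$ is produced by bending and twisting. The error is bounded by powers of $\eps$, of $1/N$ and of the initial depletion. This bound is uniform over all radial repulsive potentials with scattering length $O(\sigma)$. For hard spheres of diameter $a$, for instance, one has $b=8\pi(a/\sigma)\int\chi^4$ in the limit.

Without confinement, the time-dependent Gross--Pitaevskii equation was derived by Erd\H os, Schlein and Yau \cite{ESY1,ESY2}, and with rates of convergence in \cite{P2,BOS,BS}. These works require integrable potentials. In \cite{CLS} the height of the potential is allowed to grow logarithmically in $N$. We know of no earlier derivation for true hard cores. For elongated traps, the static problem is understood for general repulsive potentials: see Lieb, Seiringer and Yngvason \cite{LSY} for the ground state, and Seiringer and Yin \cite{SY} for the low-lying spectrum.

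The dynamics in a curved waveguide was studied by von Keler and Teufel \cite{vKT}, whose setting we adopt. They proved \eqref{NLS} for $v\ge0$ and $\beta<1/3$ under the admissibility condition $\eps^{4/3}/\mu\to0$, assuming that $\mu/\eps$ tends to $0$ or to $\infty$. The other results on the reduction from three dimensions to one concern straight guides. Chen and Holmer \cite{CH} treated $\int v\le0$ and $\beta<3/7$, with $\eps$ lying between two powers of $N$. Bo\ss mann \cite{Bo1} reached all $\beta<1$ for bounded $v\geq0$ under the conditions $\eps^2/\mu\to0$ and $\mu/\eps\to0$. Bo\ss mann and Teufel \cite{BT} reached $\beta=1$ for bounded, compactly supported $v\ge0$, provided that $N\eps^\delta\to0$ for some $\delta\in(0,2/5)$. In \cite{vKT,Bo1,BT} the initial energy per particle has to converge to the effective energy. The remarks following the main theorems of \cite{Bo1,BT} raise four questions: whether the relation between $N$ and $\eps$ can be dropped, whether curved guides can be treated at $\beta=1$, whether the limit is linear when $\mu/\eps\to\infty$, and whether $v$ may have a negative part when $\beta<1$. We answer the first three affirmatively, and the fourth under a stability condition that holds throughout the regime of \cite{Bo1}.

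Our proof uses $H(t)$ only as a quadratic form, and it builds on several known ideas. The nearest-neighbour correlation factor and the lower bound in Lemma~\ref{scat}(c) go back to Dyson \cite{Dy}; see also \cite{LSSY}. Annihilation operators are combined with Jastrow factors in the energy estimates of \cite{BBCOS}. We view one particle as moving in a domain perforated by the others, and the resulting $H^{-1}$ estimate is analogous to the homogenisation argument of Cioranescu and Murat \cite{CM}. The last step is a variant of Pickl's counting method \cite{P1,P2}, which Rosenzweig \cite{Ro} has applied to contact interactions on the line. The main new ingredient is the intertwining relation in Proposition~\ref{inter}. Iterating it lets us close a Gr\"onwall argument without comparing the many-body energy with the effective one.

\section{Main result}

Let $c:\R\to\R^3$ be parametrised by arc length and let $(c',e_1,e_2)$ be a parallel orthonormal frame along it. Thus $e_j'=-\kappa_jc'$ with $\kappa_j=c''\cdot e_j$, and we write $\kappa=(\kappa_1,\kappa_2)$. Let $T_\theta$ denote the rotation of $\R^2$ by the angle $\theta$. For a cross-section $\Of\subset\R^2$ and a twisting angle $\theta(x)$, put
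\[
\iota_\eps(x,y)=c(x)+\eps\sum_{j=1}^2(T_{\theta(x)}y)_j\,e_j(x),\qquad\tube_\eps=\iota_\eps(\R\times\Of).
\]
Under Assumption {\bf A1} below and for small $\eps$, the map $\iota_\eps$ is a diffeomorphism with Jacobian $\eps^2\rho$, where $\rho=1-\eps\,\kappa\cdot T_\theta y$. We write $(x,y)$ for the coordinates of $z\in\tube_\eps$. The map
\[
u\mapsto\tilde u:=\eps\sqrt\rho\;u\circ\iota_\eps
\]
is unitary from $L^2(\tube_\eps)$ onto $L^2(\R\times\Of)$. Functions on $\tube_\eps$ and $\Of$ are extended by zero. The symbol $\nabla$ denotes the Euclidean gradient in $\R^3$, whereas $\partial_x$, $\nabla_y$ and $L=y_1\partial_{y_2}-y_2\partial_{y_1}$ always act on $\tilde u$. We call the guide \emph{straight} if $c(x)=(x,0,0)$ and $\theta\equiv0$.

\begin{lem}[see \cite{Kr,vKT}]\label{lap}
Under {\bf A1}, for $u\in H^1_0(\tube_\eps)$,
\[
\int|\nabla u|^2\dd z=\int\Big(\rho^{-2}|(\partial_x-\theta'L)\tilde u|^2+\eps^{-2}|\nabla_y\tilde u|^2+V_{\rm bend}|\tilde u|^2\Big)\dd x\dd y ,
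\]
where $V_{\rm bend}=-|\kappa|^2/4+O(\eps)$ uniformly.
\end{lem}

\begin{proof}
In the coordinates $(x,Y)$ with $Y=\eps T_\theta y$, the metric is $\mathrm{diag}(\rho^2,1,1)$. Substituting $u=\rho^{-1/2}u_1$ and integrating by parts produces the potential $-|\kappa|^2/(4\rho^2)+\rho_{xx}/(2\rho^3)-5\rho_x^2/(4\rho^4)$. The derivative in $x$ at fixed $Y$ equals $\partial_x-\theta'L$ in the coordinates $(x,y)$.
\end{proof}

For a measurable radial $w:\R^3\to[0,\infty]$, the scattering length $a$ is defined by
\begin{equation}\label{sl}
8\pi a=\inf\Big\{\int\big(2|\nabla f|^2+wf^2\big):\ 1-f\in\dot H^1(\R^3)\Big\},
\end{equation}
with the convention $\infty\cdot0=0$. If $a<\infty$, there is a unique minimiser $f$, and $\nu:=2\Delta f$ is a non-negative radial measure of mass $8\pi a$ (Lemma~\ref{scat}). Formally $\nu=wf$. We can now list the assumptions, in which $g$ and $K$ are fixed positive numbers.

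\begin{itemize}
\item[\bf A1] \emph{Waveguide.} The set $\Of$ is open and connected. Unless the guide is straight, $\Of$ is bounded, $c\in C^4$ and $\theta\in C^2$ have bounded derivatives, and
\[
|c(x_1)-c(x_2)|\ge\min\{c_1|x_1-x_2|,c_2\}\qquad\text{for some }c_1,c_2>0 .
\]
The potential $V^\perp\in L^2_{\rm loc}(\Of)$ is real, and its negative part is form bounded by the Dirichlet Laplacian with bound less than one. The bottom $E_0$ of the spectrum of $-\Delta_y+V^\perp$ is an isolated eigenvalue. Its positive normalised eigenfunction satisfies $\chi\in L^\infty$ and $|y|\chi\in L^2$.

\item[\bf A2] \emph{Interaction.} The potential $w$ belongs to one of two classes.

(R) It is radial with values in $[0,\infty]$, and $a\le g\sigma$. In this case we set $r_w=0$.

(S) It is real and even, it is radial unless the guide is straight, and
\[
w\in L^{6/5}(\R^3),\qquad\|w\|_1\le g\sigma,\qquad N\|w_-\|_{3/2}\le c_0 .
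\]
Here $w_\pm$ are the positive and negative parts, and $c_0>0$ is a constant that depends only on the data in {\bf A1}. In this case we set $\nu=w\dd\zeta$ and
\[
r_w=\sigma^{-1/2}\|w\|_{6/5}+\sigma^{-1}\int|w(\zeta)|\min\{1,|\zeta|\}^{1/2}\dd\zeta .
\]

\item[\bf A3] \emph{External field.} The potential $V\in C^1(\R,L^\infty(\R^3))$ is real. The functions $V(t,\cdot)$ and $\dot V(t,\cdot)$ are Lipschitz, locally uniformly in $t$.

\item[\bf A4] \emph{Initial data.} The state $\psi(0)\in L^2(\tube_\eps^N)$ is symmetric and normalised, lies in the form domain of $H(0)$, and satisfies $E^\psi(0)\le K$, where
\[
E^\psi(t):=\tfrac1N\langle\psi(t),H(t)\psi(t)\rangle-\eps^{-2}E_0 .
\]
The function $\Phi_0$ is normalised in $L^2(\R)$ and $\|\Phi_0\|_{H^1}\le K$.
\end{itemize}

The conditions on $E_0$ and $\chi$ hold automatically if $\Of$ is bounded and $V^\perp$ is operator bounded by the Dirichlet Laplacian with bound less than one, as in \cite{vKT}. For straight guides, {\bf A1} also allows $\Of=\R^2$ and confinement by a potential, as in \cite{CH,Bo1,BT}.

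Write $\zeta^\perp=(\zeta_2,\zeta_3)$ for $\zeta\in\R^3$. The coupling constant associated with $w$ is
\begin{equation}\label{bw}
b_w:=\frac1\sigma\int_{\R^3}\Gamma(\zeta^\perp/\eps)\,\nu(\mathrm d\zeta),\qquad\Gamma(s):=\int\chi(y)^2\chi(y+s)^2\dd y .
\end{equation}
The function $\Gamma$ is bounded, integrable and Lipschitz, since $\chi^2\in L^\infty\cap W^{1,1}$. It vanishes at infinity, and $\Gamma(0)=\int\chi^4$. The geometric potential is $V_{\rm geom}=-|\kappa|^2/4+\theta'^2\|L\chi\|^2$, and it is zero for a straight guide.

Let $\psi(t)$ solve $\ii\partial_t\psi=H(t)\psi$ and let $\Phi(t)$ solve \eqref{NLS}; see Appendix~\ref{app}. Denote by $\gamma_M(t)$ the $M$-particle density matrix of $\psi(t)$, normalised to trace one. Put
\[
\chi_\eps(z)=\frac{\chi(y)}{\eps\sqrt\rho},\qquad\ph(t,z)=\Phi(t,x)\chi_\eps(z),\qquad\alpha(t)=1-\langle\ph(t),\gamma_1(t)\ph(t)\rangle,
\]
\[
E^\Phi(t)=\int\Big(|\partial_x\Phi|^2+\big(V_{\rm geom}+V(t,c(x))\big)|\Phi|^2+\tfrac b2|\Phi|^4\Big)\dd x .
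\]

\begin{thm}\label{main}
Assume {\bf A1} and {\bf A3}, and fix $g,K,T>0$. There are $\eps_0>0$ and $C<\infty$ such that for all $N\ge2$, $\eps\le\eps_0$ and $b\in[-K,K]$, all $w$ satisfying {\bf A2} and all data satisfying {\bf A4},
\begin{equation}\label{mainbound}
\sup_{|t|\le T}\alpha(t)\le C\Big(\alpha(0)+|b-b_w|+r_w+\eps^{1/4}+N^{-2/5}\Big)^{1/2}.
\end{equation}
Moreover, for $|t|\le T$ and $M\le N$,
\begin{gather}
\Tr\Big|\gamma_M(t)-|\ph(t)\rangle\langle\ph(t)|^{\otimes M}\Big|\le2\sqrt{M\alpha(t)},\label{trace}\\
\Big|\big(E^\psi(t)-E^\Phi(t)\big)-\big(E^\psi(0)-E^\Phi(0)\big)\Big|\le C\Big(\eps+\sup_{|s|\le T}\sqrt{\alpha(s)}\Big).\label{energy}
\end{gather}
\end{thm}

For the potentials \eqref{scaled} this gives the following statement.

\begin{cor}\label{cor}
Assume {\bf A1} and {\bf A3}. Let $(N,\eps)\to(\infty,0)$ along any sequence, and let $w$ be given by \eqref{scaled} with a fixed $v$. Suppose that one of the following holds.
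\begin{enumerate}[(i)]
\item $\beta=1$, the potential $v:\R^3\to[0,\infty]$ is radial with scattering length $a_v<\infty$, and $b=8\pi a_v\int\chi^4$.
\item $0<\beta<1$ and $\mu/\eps\to\lambda\in[0,\infty]$. The potential $v\in L^1\cap L^{6/5}$ is even, it is radial unless the guide is straight, and $\eps^2\mu^{-1}\|v_-\|_{3/2}\le c_0$. The coupling is
\[
b=\int v(\zeta)\,\Gamma(\lambda\zeta^\perp)\dd\zeta\quad\text{if }\lambda<\infty,\qquad b=0\quad\text{if }\lambda=\infty .
\]
\end{enumerate}
If the data satisfy {\bf A4} and $\alpha(0)\to0$, then the left sides of \eqref{trace} and \eqref{energy} tend to zero for every $M$, locally uniformly in $t$.
\end{cor}

\begin{rem}
\begin{enumerate}[(a)]
\item The two regimes of \cite{vKT} are the endpoints $\lambda=0$ and $\lambda=\infty$ of (ii). If $E^\psi(0)-E^\Phi(0)\to0$, as is assumed there, then \eqref{energy} gives convergence of the energies at all times. For $v\ge0$ the condition on $v_-$ is empty, so every sequence $(N,\eps)$ has a subsequence to which (ii) applies.
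\item For $v$ with a negative part, the condition in (ii) holds eventually if $v_-\in L^{3/2}$ and $\eps^2/\mu\to0$. Up to the value of the constant it is the lower bound on the confinement imposed in \cite{CH}. The upper bound on the confinement and the restriction $\beta<3/7$ in \cite{CH} are not needed.
\item For every $\Phi_0\in H^1(\R)$ and every $w$ in {\bf A2}, there are data with bounded energy per particle and $\alpha(0)\to0$. They are constructed in Appendix~\ref{app}.
\item If $V$ does not depend on time, all a priori bounds in the proof are uniform in $t$, and one may take $C=C_1e^{C_1T}$.
\item We do not expect the exponents in \eqref{mainbound} to be optimal. We have not been able to decide whether the energy bound in {\bf A4} or the condition on $w_-$ in (S) can be dropped.
\end{enumerate}
\end{rem}

\section{Structure of the proof and the main argument}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with a constant that depends only on $g,K,T$ and the data in {\bf A1} and {\bf A3}. Throughout, $|t|\le T$ and $\eps$ is small. We may assume that $N$ is large, since otherwise \eqref{mainbound} is trivial. Inner products and forms are antilinear in the first argument, and $\Ball_r$ is the ball of radius $r$ about the origin.

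Let $C_0=2+\|\kappa\|_\infty^2/4$ and define the one-particle form
\[
h[u]=\int\Big(|\nabla u|^2+\big(\eps^{-2}(V^\perp-E_0)+C_0\big)|u|^2\Big)\dd z .
\]
It satisfies $h[u]\ge\|u\|^2$. An index $j$ indicates that a form or an operator acts on the $j$th particle. For $n$ particles we use the forms
\[
Q_n^+=\sum_jh_j+\sum_{i<j}w_+(z_i-z_j),\qquad Q_n^t=\sum_j\big(h_j+V(t,z_j)-C_0\big)+\sum_{i<j}w(z_i-z_j).
\]
The form $Q_N^t$ is that of $H(t)-NE_0/\eps^2$, and we drop the irrelevant phase caused by this constant. Let $\cQ_n$ be the space of symmetric functions in the domain of $Q_n^+$, with the norm $\|\psi\|_E=(Q_n^+[\psi]/N)^{1/2}$. We only use $N/2\le n\le N$, in which case
\begin{equation}\label{Enorm}
\|\psi\|^2+h_1[\psi]+N\int w_+(z_1-z_2)|\psi|^2\lesssim\|\psi\|_E^2 .
\end{equation}

Correlations will be cut off at the length
\[
\ell:=\eps^{3/2}/N,\qquad\text{so that}\quad\sigma/\ell=\eps^{1/2}.
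\]
In case (R) we may assume $a\le\ell/2$. We then define a radial function $f_\ell$ by
\begin{equation}\label{fl}
f_\ell(r)=c_\ell f(r)\quad(r\le\ell),\qquad r^2f_\ell'(r)=c_\ell\,\ell^2f'(\ell)\,(2-r/\ell)_+\quad(r\ge\ell).
\end{equation}
It is continuous at $r=\ell$, and $c_\ell$ is chosen so that $f_\ell=1$ for $r\ge2\ell$. In case (S) we put $f_\ell\equiv1$.

\begin{defn}
Label $n+1$ particles by $0,\dots,n$, write $Z=(z_1,\dots,z_n)$, and let
\[
F(z_0,Z)=f_\ell\Big(\min_{1\le j\le n}|z_0-z_j|\Big).
\]
The operators $A$ and $B$ from symmetric $(n+1)$-particle functions to symmetric $n$-particle functions are
\[
(A\psi)(Z)=\int\ol{\ph(z_0)}\,\psi(z_0,Z)\dd z_0,\qquad(B\psi)(Z)=\int\ol{\ph(z_0)}\,F(z_0,Z)\,\psi(z_0,Z)\dd z_0 .
\]
They depend on $t$ through $\ph$. The same letters are used for all $n$.
\end{defn}

If $P_+$ denotes symmetrisation, then $A^*\Theta=P_+(\ph\otimes\Theta)$ and $B^*\Theta=P_+(F\ph\otimes\Theta)$. The factor $F$ makes $B^*$ preserve finite energy even when $w$ has a hard core.

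\begin{lem}\label{bounds}
Let $N/2\le n<N$.
\begin{enumerate}[(a)]
\item We have $\|\psi(t)\|_E+\|\Phi(t)\|_{H^1}\lesssim1$.
\item In $L^2$, the operators $A$ and $B$ are contractions and $\|A-B\|\lesssim\eps^{5/4}/N$.
\item The maps $B:\cQ_{n+1}\to\cQ_n$ and $B^*:\cQ_n\to\cQ_{n+1}$ have norm at most $1+CN^{-1/2}$, and they are norm continuous in $t$.
\end{enumerate}
\end{lem}

Let $p=|\ph\rangle\langle\ph|$ and $q=1-p$. The quantity we control is
\[
\alpha_k(t):=1-\|A^k\psi(t)\|^2=1-\|p_1\cdots p_k\psi(t)\|^2,\qquad\text{for which}\quad\alpha\le\alpha_k\le k\alpha .
\]
For large $k$ it saturates as soon as a fraction $1/k$ of the particles has left the condensate. This is why a bound on the expected energy is enough.

The limiting interaction is a contact interaction in the longitudinal variables. We write $\langle X,\delta_{ij}X'\rangle$ for the $L^2$ product of the restrictions of $\tilde X$ and $\tilde X'$ to $\{x_i=x_j\}$. From $\sup|u|^2\le\|u\|\,\|u'\|$ on $\R$ we get
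\begin{equation}\label{tr}
|\langle X,\delta_{01}\,\ph\otimes\Theta\rangle|\le\|\Phi\|_\infty\|X\|^{1/2}\|\partial_{x_0}X\|^{1/2}\|\Theta\| ,
\end{equation}
without any symmetry assumption. Define
\begin{align*}
\cC(\psi,\Theta)&=\big\langle\psi,\big(\delta_{01}-|\Phi(x_0)|^2\big)\ph\otimes\Theta\big\rangle,\\
\cI(\psi,\Theta)&=Q^t_{n+1}(\psi,B^*\Theta)-Q^t_n(B\psi,\Theta)-\langle F\psi,\ii\dot\ph\otimes\Theta\rangle .
\end{align*}
The last term is an $H^1$--$H^{-1}$ pairing in $x_0$. The form $\cI$ measures the failure of $B$ to map solutions of the $(n+1)$-particle equation to solutions of the $n$-particle equation. Put
\[
\eta:=\eps^{1/4}+r_w+|b-b_w| .
\]

\begin{prop}\label{inter}
For $N/2\le n<N$ and all $\psi\in\cQ_{n+1}$, $\Theta\in\cQ_n$,
\[
|\cI(\psi,\Theta)-b\,\cC(\psi,\Theta)|\lesssim\Big(\eta+\frac{N-n}N\Big)\|\psi\|_E\|\Theta\|_E .
\]
\end{prop}

\begin{prop}\label{count}
For $1\le k\le N/2$,
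\[
k\,\big|\Imag\cC\big(A^{k-1}\psi(t),A^k\psi(t)\big)\big|\lesssim\alpha_k(t)+\frac1k+\frac{k^4}N .
\]
\end{prop}

The lemma and the two propositions are proved in Section~\ref{proofs}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $1\le k\le N^{1/5}$, write $\psi=\psi(t)$, and set
\[
\psi_j=B^j\psi,\qquad\Theta_j=(B^*)^{k-j}\psi_k\qquad(0\le j\le k).
\]
Both belong to $\cQ_{N-j}$. By Lemma~\ref{bounds}, $\|\psi_j\|_E+\|\Theta_j\|_E\lesssim1$.

We have $\psi\in C(\R,\cQ_N)\cap C^1(\R,\cQ_N^*)$ and $\Phi\in C(\R,H^1)\cap C^1(\R,H^{-1})$. Multiplication by $F$ preserves the domain of $h_0$ (see Section~\ref{secB}), so $B$ is continuously differentiable in $t$ as a map from $\cQ_{n+1}$ to $L^2$. By Lemma~\ref{bounds}(c) and duality, $B$ also maps $\cQ_{n+1}^*$ to $\cQ_n^*$. The product rule and induction show that $\psi_j\in C(\R,\cQ_{N-j})\cap C^1(\R,\cQ_{N-j}^*)$, and that for $\Theta\in\cQ_{N-j}$
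\[
\ii\langle\Theta,\dot\psi_j\rangle=Q^t_{N-j}(\Theta,\psi_j)+\sum_{i=1}^j\ol{\cI\big(\psi_{i-1},(B^*)^{j-i}\Theta\big)} .
\]
Take $j=k$ and $\Theta=\psi_k$. Since $Q^t_{N-k}[\psi_k]$ is real, Proposition~\ref{inter} gives
\begin{equation}\label{der}
\frac{\mathrm d}{\mathrm dt}\|\psi_k\|^2=-2\sum_{j=1}^k\Imag\cI(\psi_{j-1},\Theta_j)=-2b\sum_{j=1}^k\Imag\cC(\psi_{j-1},\Theta_j)+O\Big(k\eta+\frac{k^2}N\Big).
\end{equation}

We now replace $B$ by $A$ on the right side. Let
\[
\Theta_j^0=(A^*)^{k-j}A^k\psi=P_+\big(\ph^{\otimes(k-j)}\otimes A^k\psi\big).
\]
By Lemma~\ref{bounds}(b), $\|\psi_{j-1}-A^{j-1}\psi\|+\|\Theta_j-\Theta_j^0\|\lesssim\eps^{5/4}$. The $x_0$-derivatives of $\psi_{j-1}$ and $A^{j-1}\psi$ are bounded in $L^2$, by Lemma~\ref{one}(b) below. Hence \eqref{tr} gives
\[
\cC(\psi_{j-1},\Theta_j)=\cC(A^{j-1}\psi,\Theta_j^0)+O(\eps^{5/8}),
\]
and by the symmetry of $A^{j-1}\psi$,
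\[
\cC(A^{j-1}\psi,\Theta_j^0)=\frac1{N-j}\sum_{i=1}^{N-j}\Big\langle A^{j-1}\psi,\big(\delta_{0i}-|\Phi(x_0)|^2\big)\,\ph\otimes\ph^{\otimes(k-j)}\otimes A^k\psi\Big\rangle .
\]
All summands are $O(1)$, and those with $i>k-j$ are equal to $\cC(A^{k-1}\psi,A^k\psi)$. Thus
\[
\cC(\psi_{j-1},\Theta_j)=\cC(A^{k-1}\psi,A^k\psi)+O(\eta+k/N).
\]
Insert this into \eqref{der} and use Proposition~\ref{count}, noting that $k^4/N\le1/k$. Since $1-\|\psi_k\|^2=\alpha_k+O(\eps^{5/4})$, Gr\"onwall's lemma yields
\[
\alpha(t)\le\alpha_k(t)\lesssim k\alpha(0)+k\eta+\frac1k .
\]
Let $d=\alpha(0)+\eta+N^{-2/5}$. If $d>1$, then \eqref{mainbound} is trivial. Otherwise it follows from the choice $k=\lfloor d^{-1/2}\rfloor$.

The bound \eqref{trace} follows from $\alpha_M\le M\alpha$ and the inequality $\Tr|\gamma-P|\le2(1-\Tr\gamma P)^{1/2}$, valid for a density matrix $\gamma$ and a rank-one projection $P$ \cite{FG}. Finally,
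\[
\frac{\mathrm d}{\mathrm dt}\big(E^\psi-E^\Phi\big)=\Tr\big(\gamma_1\dot V\big)-\int\dot V(t,c(x))|\Phi|^2\dd x=O\big(\Tr|\gamma_1-p|+\eps\big),
\]
which gives \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (i), $w$ belongs to (R) with $a=\sigma a_v$. If $\nu_v$ is the measure associated with $v$, then $b_w=\int\Gamma(\sigma\zeta^\perp/\eps)\,\nu_v(\mathrm d\zeta)$. This tends to $8\pi a_v\Gamma(0)$ because $\sigma/\eps\to0$. In case (ii), $w$ belongs to (S), and
\[
b_w=\int v(\zeta)\Gamma(\mu\zeta^\perp/\eps)\dd\zeta,\qquad r_w=\sigma^{(1-\beta)/2}\|v\|_{6/5}+\int|v(\zeta)|\min\{1,\mu|\zeta|\}^{1/2}\dd\zeta .
\]
By dominated convergence, $b_w\to b$ and $r_w\to0$.
\end{proof}

\section{Proofs of the propositions}\label{proofs}

\subsection{Preliminaries}

For a one-particle function $u$ let
\[
u^\parallel(x)=\int\chi(y)\tilde u(x,y)\dd y,\qquad p^\chi u=u^\parallel\chi_\eps,\qquad q^\chi=1-p^\chi .
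\]
Potentials on $\R^3$ will be measured in the norm
\[
\|v\|_*:=\eps^{-2}\|v\|_1+\|v\|_{3/2}.
\]
It is translation invariant and satisfies $\|v*v'\|_*\le\|v\|_1\|v'\|_*$.

\begin{lem}\label{one}
Let $u,u'$ be in the domain of $h$.
\begin{enumerate}[(a)]
\item There is a real vector field $\mathbf a$ on $\tube_\eps$ such that $h[u]=\|\fD u\|^2+\int W|u|^2$, where $\fD=\nabla-\mathbf a$ and $W=V_{\rm bend}+C_0\ge1$.
\item $\|\partial_x\tilde u\|^2+\|\nabla q^\chi u\|^2+\eps^{-2}\|q^\chi u\|^2+\eps^2\|\nabla u\|^2\lesssim h[u]$.
\item With a constant $C_1$ depending only on the data in {\bf A1},
\[
\int|v||u|^2\le C_1\Big(\eps^{-2}\|v\|_1\|u\|\,\|\partial_x\tilde u\|+\|v\|_{3/2}\,h[u]\Big).
\]
In particular $\int|v||u||u'|\lesssim\|v\|_*\,h[u]^{1/2}h[u']^{1/2}$.
\item We have $h[\ph]\lesssim1$ and $\|\ph\|_\infty+\|\nabla\ph\|\lesssim\eps^{-1}$. The residual
\[
\mathcal R(u):=h(u,\ph)+\big\langle u,(V-C_0+b|\Phi|^2)\ph\big\rangle-\langle u,\ii\dot\ph\rangle
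\]
satisfies $|\mathcal R(u)|\lesssim\eps\,h[u]^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $V^\perp\in L^2_{\rm loc}$, the function $\chi$ is continuous and strictly positive on $\Of$. Lemma~\ref{lap} and the ground state representation of $-\Delta_y+V^\perp-E_0$ give
\begin{equation}\label{gsr}
h[u]=\int\Big(\rho^{-2}|(\partial_x-\theta'L)\tilde u|^2+\eps^{-2}\chi^2|\nabla_y(\tilde u/\chi)|^2+W|\tilde u|^2\Big)\dd x\dd y .
\end{equation}
This holds first for test functions and then by closure. The first-order expressions in \eqref{gsr} differ from the components of $\nabla u$ in the rotated frame only by real multiples of $u$.

(b) The second term of \eqref{gsr} is the expectation of $\eps^{-2}(-\Delta_y+V^\perp-E_0)$. By the spectral gap and the form bound in {\bf A1},
\begin{equation}\label{gap}
\|q^\chi\tilde u\|^2+\|\nabla_yq^\chi\tilde u\|^2\lesssim\eps^2h[u].
\end{equation}
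Hence $\|\nabla_y\tilde u\|^2\lesssim h[u]$. As $\Of$ is bounded whenever $\theta'\not\equiv0$, we get $\|\theta'L\tilde u\|^2\lesssim h[u]$, and then $\|\partial_x\tilde u\|^2\lesssim h[u]$. Now apply Lemma~\ref{lap} to $u$ and to $q^\chi u$.

(c) Use $\|p^\chi u\|_\infty^2\lesssim\eps^{-2}\|u\|\,\|\partial_x\tilde u\|$ and the Sobolev bound $\|q^\chi u\|_6^2\lesssim\|\nabla q^\chi u\|^2$.

(d) Here we use $\|\Phi(t)\|_{H^1}\lesssim1$, which is shown in Appendix~\ref{app}. The first claims follow from \eqref{gsr} and (b). In $h(u,\ph)$ the transverse term vanishes. Replacing $\rho$ by $1$, $W$ by $C_0-|\kappa|^2/4$, and $V(t,z)$ by $V(t,c(x))$ changes $\mathcal R(u)$ by $O(\eps)h[u]^{1/2}$. It remains to evaluate
\[
\big\langle(\partial_x-\theta'L)\tilde u,\ \Phi'\chi-\theta'\Phi L\chi\big\rangle .
\]
Since $\langle\chi,L\chi\rangle=0$, the part $p^\chi\tilde u$ contributes $\langle\partial_xu^\parallel,\Phi'\rangle+\|L\chi\|^2\langle u^\parallel,\theta'^2\Phi\rangle$. The part $q^\chi\tilde u$ contributes
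\[
\big\langle q^\chi\tilde u,(\theta'\Phi)'L\chi\big\rangle-\big\langle\theta'Lq^\chi\tilde u,\ \Phi'\chi-\theta'\Phi L\chi\big\rangle,
\]
which is $O(\eps)h[u]^{1/2}$ by \eqref{gap}. The terms left in $\mathcal R(u)$ cancel by \eqref{NLS}.
\end{proof}

Next we split $w$ into a core and a soft part, and replace the core by a bounded potential. In case (R) put
\[
w_{\rm c}=w\one_{\Ball_\ell},\qquad w_{\rm s}=w\one_{\R^3\setminus\Ball_\ell},\qquad U_{\rm c}(\zeta)=2c_\ell\,\ell f'(\ell)\,|\zeta|^{-2}\one_{\{\ell<|\zeta|<2\ell\}},\qquad m=\int U_{\rm c}.
\]
In case (S) put $w_{\rm c}=U_{\rm c}=0$ and $w_{\rm s}=w$. In both cases let
\[
U:=U_{\rm c}+w_{\rm s}.
\]

\begin{lem}\label{scat}
Assume (R).
\begin{enumerate}[(a)]
\item The minimiser $f$ of \eqref{sl} is unique, radial and non-decreasing, and $(1-a/r)_+\le f(r)\le1$. The measure $\nu=2\Delta f$ is non-negative and has mass $8\pi a$. On $\{|\zeta|>a\}$ it equals $wf$.
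\item The function $f_\ell$ is non-decreasing, $0\le f_\ell\le1$, and $f_\ell\ge1-a/\ell$ outside $\Ball_\ell$. For $u\in H^1(\R^3)$ with $\int w_{\rm c}|u|^2<\infty$,
\begin{equation}\label{weak}
\int\big(2\nabla f_\ell\cdot\nabla u+w_{\rm c}f_\ell u\big)=\int U_{\rm c}u .
\end{equation}
The function $|\nabla f_\ell|^2+w_{\rm c}f_\ell^2$ is form bounded by $1-\Delta$, and
\begin{equation}\label{mass}
\int\big(2|\nabla f_\ell|^2+w_{\rm c}f_\ell^2\big)\le m,\qquad\|U\|_1\lesssim\sigma,\qquad\frac1\sigma\int U(\zeta)\Gamma(\zeta^\perp/\eps)\dd\zeta=b_w+O(\eps^{1/2}).
\end{equation}
\item For all points $z_2,\dots,z_n$ and all $u\in H^1(\R^3)$,
\[
m\int_{\{\min_j|z-z_j|<4\ell\}}|u|^2\dd z\lesssim\ell^3\int\Big(|\nabla u|^2+\sum_jw_{\rm c}(z-z_j)|u|^2\Big)\dd z .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The functional is strictly convex, coercive and lower semicontinuous. It therefore has a unique minimiser, which is radial. Truncation shows that $0\le f\le1$. The Euler--Lagrange equation reads
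\[
\int(2\nabla f\cdot\nabla u+wfu)=0\qquad\text{for }u\in\dot H^1\text{ with }\int w|u|^2<\infty .
\]
Let $0\le u\in C_c^\infty$. Comparing $f$ with $(f-su)_+$ as $s\downarrow0$ gives $\int\nabla f\cdot\nabla u\le0$. Thus $\nu\ge0$, and $\nu(\Ball_r)=8\pi r^2f'(r)$ for almost every $r$. Testing the equation with $f$ times a radial cut-off gives, for almost every $r$,
\[
\int_{\Ball_r}(2|\nabla f|^2+wf^2)=f(r)\,\nu(\Ball_r).
\]
Letting $r\to\infty$ we find $\nu(\R^3)=8\pi a$. Hence $0\le f'\le a/r^2$ and $f\ge1-a/r$. On $\{|\zeta|>a\}$ it follows that $w$ is locally integrable, and so $\nu=wf$ there.

(b) Since $r^2f'$ is non-decreasing, $f_\ell\le c_\ell f$. Therefore $1\le c_\ell\le1/f(\ell)\le1+2a/\ell$, and the pointwise bounds follow. For $u$ supported in $\Ball_\ell$, \eqref{weak} is the Euler--Lagrange equation. For $u$ vanishing on $\Ball_{3\ell/4}$ it is a radial integration by parts, because $r^2f_\ell'$ is absolutely continuous on $(a,\infty)$. A partition of unity gives the general case.

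Choosing $u=f_\ell$ on $\Ball_{2\ell}$ in \eqref{weak} gives the first bound in \eqref{mass}. Choosing $u=f_\ell|u_0|^2$ with $u_0\in C_c^\infty$ gives
\[
\int(|\nabla f_\ell|^2+w_{\rm c}f_\ell^2)|u_0|^2\le4\|\nabla u_0\|^2+\|U_{\rm c}\|_\infty\|u_0\|^2 .
\]
Finally, $m=c_\ell\,\nu(\Ball_\ell)$, and $w_{\rm s}=\nu/f$ outside $\Ball_\ell$. On $\Ball_{2\ell}$ we have $\Gamma(\zeta^\perp/\eps)=\Gamma(0)+O(\ell/\eps)$. As $a/\ell+\ell/\eps\lesssim\eps^{1/2}$, the other two claims in \eqref{mass} follow.

(c) We may assume that $m>0$ and that the right side is finite. Consider first a single point at the origin, and let $\langle u\rangle=m^{-1}\int U_{\rm c}u$. By \eqref{weak}, \eqref{mass} and Cauchy--Schwarz,
\[
m|\langle u\rangle|^2\le\int_{\Ball_{2\ell}}(2|\nabla u|^2+w_{\rm c}|u|^2).
\]
Since $U_{\rm c}/m\lesssim\ell^{-3}$, Poincar\'e's inequality gives $\int_{\Ball_{8\ell}}|u-\langle u\rangle|^2\lesssim\ell^2\int_{\Ball_{8\ell}}|\nabla u|^2$. Using $m\lesssim\ell$ we obtain
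\[
m\int_{\Ball_{8\ell}}|u|^2\lesssim\ell^3\int_{\Ball_{8\ell}}(|\nabla u|^2+w_{\rm c}|u|^2).
\]
Now choose a maximal $4\ell$-separated subset of the points $z_j$. The balls of radius $8\ell$ around the chosen points cover the domain of integration and have bounded overlap. Summing over them proves the claim.
\end{proof}

The last preliminary lemma identifies the coupling constant. Let
\[
\mathcal M(z_1)=N\int U(z_0-z_1)\,\chi_\eps(z_0)^2\dd z_0 .
\]
Since $\|U\|_1\lesssim\sigma$, we have $\|\mathcal M\|_\infty\lesssim1$.

\begin{lem}\label{geo}
Uniformly in $z_1\in\tube_\eps$ and $x\in\R$,
\begin{gather}
N\int|U(z_0-z_1)|\,\chi_\eps(z_0)^2\min\{1,|x_0-x_1|\}^{1/2}\dd z_0\lesssim\eps^{1/4}+r_w,\label{range}\\
\int\mathcal M(\iota_\eps(x,y))\,\chi(y)^2\dd y=b_w+O(\eps^{1/4}).\label{avg}
\end{gather}
\end{lem}

\begin{proof}
For a straight guide in case (S), \eqref{range} follows from the definition of $r_w$, and \eqref{avg} holds without error. In all other cases $U$ is radial. By \eqref{mass} we may replace $b_w$ by $\sigma^{-1}\int U\,\Gamma(\zeta^\perp/\eps)$. We split $U(\zeta)$ at $|\zeta|=R:=\eps^{3/4}$.

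\emph{Large distances.} We claim that for $r\ge\eps$ the averages of $\Gamma(\zeta^\perp/\eps)$ and of $\eps^2\chi_\eps(z_1+\zeta)^2$ over the sphere $|\zeta|=r$ are $O(\eps/\min\{r,1\})$.

Consider first a function $G(\zeta^\perp/\eps)$ with $G\in L^1\cap L^\infty$. The band $|\zeta_1|\le\eps$ makes up a fraction $\eps/r$ of the sphere. Outside the band, the area element is at most $(r/\eps)\dd\zeta^\perp$. The average is therefore $O(\eps/r)$. This covers $\Gamma$, and also $\chi_\eps$ for a straight guide.

Any other tube is covered by balls of radius $C\eps$ around the points $c(j\eps)$, $j\in\mathbb Z$. Each of them meets the sphere in a set of area $O(\eps^2)$. By {\bf A1}, a ball of radius $s\le c_2/4$ contains $O(1+s/\eps)$ of these points. The $C\eps$-neighbourhood of the sphere is covered by $O(\max\{1,r^2\})$ balls of radius $\min\{r,c_2/4\}$. Hence the tube meets the sphere in a set of area $O(\eps\max\{1,r^2\}\min\{r,1\})$, which proves the claim.

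It follows that the region $|\zeta|>R$ contributes $O(\eps/R)=O(\eps^{1/4})$ to \eqref{range} and to each side of \eqref{avg}.

\emph{Small distances.} For a straight guide, $|x_0-x_1|\le|\zeta|$ and the contributions of $|\zeta|\le R$ to the two sides of \eqref{avg} agree. Otherwise, {\bf A1} implies that the functions $x(z)$ and $\eps y(z)$ extend to a tubular neighbourhood of $c(\R)$ of fixed radius, with bounded first and second derivatives. In either case $|x_0-x_1|\lesssim R$, so the contribution to \eqref{range} is $O(R^{1/2})$.

Fix $x$ and $|\zeta|\le R$, and let $y$ vary in a disc containing $\Of$. At $z=\iota_\eps(x,y)$, the differential of $\eps y(z)$ is $P_x+O(\eps)$, where $P_x\zeta=T_{\theta(x)}^{-1}(e_1(x)\cdot\zeta,\,e_2(x)\cdot\zeta)$. Therefore
\[
y\big(\iota_\eps(x,y)+\zeta\big)=y+P_x\zeta/\eps+e(y),\qquad|e|\lesssim R^2/\eps,\quad|D_ye|\lesssim R .
\]
For $0\le s\le1$ the maps $y\mapsto y+P_x\zeta/\eps+se(y)$ are injective with Jacobian at least $1/2$. Differentiating in $s$, and using $\chi^2\in L^\infty\cap W^{1,1}$ and $\rho=1+O(\eps)$, we get
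\[
\eps^2\int\chi(y)^2\,\chi_\eps\big(\iota_\eps(x,y)+\zeta\big)^2\dd y=\Gamma(P_x\zeta/\eps)+O(R^2/\eps).
\]
Integrate this against $\sigma^{-1}U(\zeta)$ over $|\zeta|\le R$. Since $U$ is radial, $P_x\zeta$ may be replaced by $\zeta^\perp$. As $R^2/\eps=\eps^{1/2}$, this proves \eqref{avg}.
\end{proof}

\subsection{Proof of Lemma~\ref{bounds}}\label{secB}

(a) Take $c_0=1/(2C_1)$. By Lemma~\ref{one}(b) and (c), a symmetric $\psi$ satisfies
\[
N\int w_-(z_1-z_2)|\psi|^2\le C_1g\,\|\psi\|\,\|\partial_{x_1}\psi\|+\tfrac12h_1[\psi]\le h_1[\psi]+C\|\psi\|^2 .
\]
Summing over pairs gives
\begin{equation}\label{stab}
Q_N^+[\psi]\le2Q_N^t[\psi]+CN\|\psi\|^2 .
\end{equation}
The claim follows from the energy identities in Appendix~\ref{app}.

(b) We have $0\le F\le1$, and $F=1$ unless $|z_0-z_j|<2\ell$ for some $j$. Hence
\[
\|A-B\|^2\le\sup_Z\int(1-F)^2|\ph|^2\dd z_0\lesssim N\ell^3\eps^{-2}=\eps^{5/2}N^{-2}.
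\]

(c) Write $f_j=f_\ell(z_0-z_j)$ and $\nabla f_j=(\nabla f_\ell)(z_0-z_j)$. Let $\vartheta_j$ be the indicator of the event that $z_j$ is the point of $Z$ nearest to $z_0$. Then $F=\min_jf_j$, and almost everywhere
\begin{equation}\label{gradF}
\nabla_0F=\sum_{j=1}^n\vartheta_j\nabla f_j,\qquad\nabla_jF=-\vartheta_j\nabla f_j .
\end{equation}
By the form bound in Lemma~\ref{scat}(b) and the density of test functions, multiplication by $F$ is bounded on the domain of each $h_i$, and $\fD_i(F\psi)=F\fD_i\psi+\psi\nabla_iF$. By \eqref{mass} in case (R), and directly in case (S),
\begin{equation}\label{cost}
\sup_Z\int|\ph(z_0)|^2\Big(\sum_{i=0}^n|\nabla_iF|^2+F^2\sum_{j=1}^nw_+(z_0-z_j)\Big)\dd z_0\lesssim\eps^{-2}N\sigma=1 .
\end{equation}
By Lemma~\ref{one}(a), the form $Q_n^+$ is a sum of squared norms. We have
\[
\fD_jB\psi=B\fD_j\psi+\int\ol\ph\,\psi\,\nabla_jF\dd z_0,
\]
and $B$ commutes with multiplication by functions of $Z$. The triangle inequality and \eqref{cost} therefore give
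\[
Q_n^+[B\psi]^{1/2}\le Q_{n+1}^+[\psi]^{1/2}+C\|\psi\| .
\]
In the same way, using $h[\ph]\lesssim1$,
\[
Q_{n+1}^+[F\ph\otimes\Theta]^{1/2}\le Q_n^+[\Theta]^{1/2}+C\|\Theta\| .
\]
Symmetrisation does not increase $Q_{n+1}^+$. Dividing by $\sqrt N$ proves the norm bounds. For an arbitrary $\Phi\in H^1(\R)$, the same argument bounds both norms by $C\|\Phi\|_{H^1}$. Since $B^*$ is linear in $\Phi$, and $B$ is antilinear, this gives continuity in $t$.\qed

\subsection{Proof of Proposition~\ref{inter}}

Normalise $\|\psi\|_E=\|\Theta\|_E=1$ and write $\Xi=\ph\otimes\Theta$. Since $\mathbf a$ is real,
\[
J_i:=\Xi\,\ol{\fD_i\psi}-\ol\psi\,\fD_i\Xi=\Xi\,\nabla_i\ol\psi-\ol\psi\,\nabla_i\Xi,\qquad h_i(\psi,F\Xi)-h_i(F\psi,\Xi)=\int\nabla_iF\cdot J_i .
\]
As $\psi$ is symmetric, $B^*\Theta$ may be replaced by $F\Xi$ in the definition of $\cI$. All potentials that involve only $Z$ cancel in $\cI$, because they commute with $F$. By \eqref{gradF} we obtain $\cI(\psi,\Theta)=\mathrm I+\mathrm{II}+\mathrm{III}$, where
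\begin{align*}
\mathrm I&=h_0(F\psi,\Xi)+\big\langle F\psi,\big((V-C_0)\ph-\ii\dot\ph\big)\otimes\Theta\big\rangle,\\
\mathrm{II}&=\sum_{j=1}^n\int\Big(\vartheta_j\nabla f_j\cdot(J_0-J_j)+w_{\rm c}(z_0-z_j)F\,\ol\psi\,\Xi\Big),\\
\mathrm{III}&=\sum_{j=1}^n\int w_{\rm s}(z_0-z_j)F\,\ol\psi\,\Xi .
\end{align*}

We first record two estimates. The function $\nabla f_\ell$ is supported in $\Ball_{2\ell}$ and $\|\nabla f_\ell\|_2^2\lesssim\sigma$. H\"older's inequality gives
\begin{equation}\label{small}
N\|\nabla f_\ell\|_*\lesssim N\sigma^{1/2}\big(\eps^{-2}\ell^{3/2}+\ell^{1/2}\big)\lesssim\eps^{5/4},\qquad N\|\one_{\Ball_{2\ell}}\|_*\lesssim\eps^{5/2}.
\end{equation}
For $G\in L^2(\tube_\eps)$ and $G'\in L^2(\tube_\eps^n)$ it follows that
\begin{equation}\label{cross}
N\int|\nabla f_1|\,|\psi|\,|G(z_0)|\,|\Theta(Z)|\lesssim\eps^{5/4}\|G\|,\qquad N\int|\nabla f_1|\,|\psi|\,|\ph(z_0)|\,|G'(Z)|\lesssim\eps^{5/4}\|G'\| .
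\end{equation}
Indeed, apply Lemma~\ref{one}(c) in the variable $z_1$ for the first bound and in $z_0$ for the second. Then use Cauchy--Schwarz in the remaining variables, and \eqref{Enorm}.

\medskip\noindent\emph{The term} I. By Lemma~\ref{one}(d) and the Riesz representation theorem, $\mathcal R(u)=h(u,u_0)$ for some $u_0$ with $h[u_0]\lesssim\eps^2$. Hence
\[
\mathrm I+b\big\langle F\psi,|\Phi(x_0)|^2\Xi\big\rangle=h_0(F\psi,u_0\otimes\Theta)=\int\Big(\big(F\,\ol{\fD_0\psi}+\ol\psi\,\nabla_0F\big)\cdot\fD u_0+WF\,\ol\psi\,u_0\Big)\Theta .
\]
The right side is $O(\eps)$, by \eqref{cross} for the term with $\nabla_0F$ and by Cauchy--Schwarz for the others. Moreover $\|(1-F)\Xi\|\lesssim\eps^{5/4}$, as in the proof of Lemma~\ref{bounds}(b). Thus
\begin{equation}\label{I}
\mathrm I=-b\big\langle\psi,|\Phi(x_0)|^2\Xi\big\rangle+O(\eps).
\end{equation}

\medskip\noindent\emph{The term} II. It vanishes in case (S), so assume (R). By symmetry all $n$ summands are equal. We first replace $\vartheta_1$ by $1$ and $F$ by $f_1$ in the summand $j=1$. This changes the integrand only where $|z_0-z_1|<2\ell$ and another particle is at least as close to $z_0$. There $Z$ belongs to
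\[
\mathcal B=\Big\{\min_{j\ge2}|z_1-z_j|<4\ell\Big\}.
\]
The total error is at most
\[
N\int\one_{\mathcal B}\Big(|\nabla f_1|\big(|J_0|+|J_1|\big)+w_{\rm c}(z_0-z_1)f_1|\psi||\Xi|\Big).
\]
The parts of $J_0$ and $J_1$ in which $\fD$ acts on $\Xi$ contribute $O(\eps^{5/4})$ by \eqref{cross}. By Cauchy--Schwarz, \eqref{Enorm} and \eqref{mass}, the rest is bounded by a constant times
\[
N\Big(\int\one_{\mathcal B}\big(|\nabla f_1|^2+w_{\rm c}(z_0-z_1)f_1^2\big)|\Xi|^2\Big)^{1/2}\lesssim\frac N\eps\Big(m\int_{\mathcal B}|\Theta|^2\Big)^{1/2}.
\]
Lemma~\ref{scat}(c) in the variable $z_1$, together with Lemma~\ref{one}(b) and \eqref{Enorm}, gives $m\int_{\mathcal B}|\Theta|^2\lesssim\ell^3\eps^{-2}$. The last display is therefore $O(N\eps^{-2}\ell^{3/2})=O(\eps^{1/4})$.

After the replacement we use the identity
\begin{equation}\label{key}
\int\Big(\nabla f_1\cdot(J_0-J_1)+w_{\rm c}(z_0-z_1)f_1\ol\psi\,\Xi\Big)=\int U_{\rm c}(z_0-z_1)\ol\psi\,\Xi-2\int\ol\psi\,\nabla f_1\cdot(\nabla_0-\nabla_1)\Xi .
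\end{equation}
To prove it, note that
\[
J_0-J_1=(\nabla_0-\nabla_1)(\ol\psi\,\Xi)-2\ol\psi\,(\nabla_0-\nabla_1)\Xi ,
\]
and that $\nabla_0-\nabla_1=2\nabla_\zeta$ for $\zeta=z_0-z_1$ at fixed $z_0+z_1$. If $\Xi$ is replaced by a function in $C_c^\infty(\R^{3(n+1)})$, then \eqref{key} is \eqref{weak} in the variable $\zeta$. Both sides of \eqref{key} are continuous in $\Xi\in H^1$, by the form bound in Lemma~\ref{scat}(b). So \eqref{key} holds for our $\Xi$.

Since $\|\nabla\ph\|+\|\nabla_1\Theta\|\lesssim\eps^{-1}$, the bounds \eqref{cross} show that $n$ times the last term of \eqref{key} is $O(\eps^{1/4})$. We conclude that
\begin{equation}\label{II}
\mathrm{II}=n\int U_{\rm c}(z_0-z_1)\ol\psi\,\Xi+O(\eps^{1/4}).
\end{equation}

\medskip\noindent\emph{The term} III. In case (S) we have $F=1$. In case (R), on the support of $w_{\rm s}(z_0-z_1)$,
\[
(1-F)^2\le(a/\ell)^2+\sum_{j\ge2}\one_{\Ball_{2\ell}}(z_0-z_j).
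\]
Integrating first over $z_0$ and using Lemma~\ref{one}(c) and \eqref{small}, we get
\[
N\int w_{\rm s}(z_0-z_1)(1-F)^2|\Xi|^2\lesssim\eps+N^2\eps^{-2}\|w_{\rm s}*\one_{\Ball_{2\ell}}\|_*\lesssim\eps .
\]
By \eqref{Enorm}, $N\int w_{\rm s}(z_0-z_1)|\psi|^2\lesssim1$. Cauchy--Schwarz now gives, in both cases,
\begin{equation}\label{III}
\mathrm{III}=n\int w_{\rm s}(z_0-z_1)\ol\psi\,\Xi+O(\eps^{1/2}).
\end{equation}

In view of \eqref{I}, \eqref{II} and \eqref{III}, it remains to prove that
\begin{equation}\label{soft}
\sum_{j=1}^n\int U(z_0-z_j)\ol\psi\,\Xi=\frac nN\,b_w\langle\psi,\delta_{01}\Xi\rangle+O(\eps^{1/4}+r_w).
\end{equation}
Indeed, $\langle\psi,\delta_{01}\Xi\rangle=O(1)$ by \eqref{tr}, so replacing $nb_w/N$ by $b$ costs $O(|b-b_w|+(N-n)/N)$. We split $\psi=q_0^\chi\psi+p_0^\chi\psi$ on the left side of \eqref{soft}.

\medskip\noindent\emph{The transversally excited part.} Here it is essential to sum over $j$ before estimating. Let $\mathcal Y(\zeta)=e^{-|\zeta|/\eps}/(4\pi|\zeta|)$ be the kernel of $(-\Delta+\eps^{-2})^{-1}$ on $\R^3$, and let $\mathcal K=|U|*|U|*\mathcal Y$. By duality and Lemma~\ref{one}(b),
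\[
\int\sum_j|U(z_0-z_j)|\,|q^\chi u(z_0)|\dd z_0\lesssim\Big(\sum_{i,j=1}^n\mathcal K(z_i-z_j)\Big)^{1/2}h[u]^{1/2}.
\]
We apply this to $u=\psi(\cdot,Z)$. The contribution of $q_0^\chi\psi$ to \eqref{soft} is then bounded by a constant times
\[
\|\ph\|_\infty\Big(\int\sum_{i,j}\mathcal K(z_i-z_j)|\Theta|^2\Big)^{1/2}\lesssim\eps^{-1}\big(N\mathcal K(0)+N^2\|\mathcal K\|_*\big)^{1/2}.
\]
Since $\|\mathcal Y\|_*\lesssim1$, we have $\|\mathcal K\|_*\lesssim\sigma^2$, and this term contributes $O(\eps)$. The diagonal term contributes $(\mathcal K(0)/\sigma)^{1/2}$, where
\[
\mathcal K(0)\le\iint\frac{|U(\zeta)||U(\zeta')|}{|\zeta-\zeta'|}\dd\zeta\dd\zeta' .
\]
In case (R), $U$ is radial and vanishes on $\Ball_\ell$, so $\mathcal K(0)\lesssim\sigma^2/\ell$ by Newton's theorem. In case (S), $\mathcal K(0)\lesssim\|w\|_{6/5}^2$ by the Hardy--Littlewood--Sobolev inequality. In both cases $(\mathcal K(0)/\sigma)^{1/2}\lesssim\eps^{1/4}+r_w$.

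\medskip\noindent\emph{The transversal ground state part.} Write $p_0^\chi\psi=\chi_\eps(z_0)\psi^\parallel(x_0,Z)$ and put $X(x_0,Z)=\ol{\Phi(x_0)}\,\psi^\parallel(x_0,Z)$. Then $\|X\|+\|\partial_{x_0}X\|\lesssim1$, and
\[
\langle\psi,\delta_{01}\Xi\rangle=\int\ol{X(x_1,Z)}\,\Theta(Z)\dd Z .
\]
The contribution of $p_0^\chi\psi$ to \eqref{soft} is
\[
n\int U(z_0-z_1)\chi_\eps(z_0)^2\,\ol{X(x_0,Z)}\,\Theta(Z)\dd z_0\dd Z .
\]
We have $|X(x_0,Z)-X(x_1,Z)|\lesssim\min\{1,|x_0-x_1|\}^{1/2}\|X(\cdot,Z)\|_{H^1}$. By \eqref{range}, the contribution equals
\[
\frac nN\int\mathcal M(z_1)\,\ol{X(x_1,Z)}\,\Theta(Z)\dd Z+O(\eps^{1/4}+r_w).
\]
It remains to replace $\mathcal M$ by $b_w$. The projections $p_1^\chi$ and $q_1^\chi$ act only on $y_1$, so they commute with setting $x_0=x_1$. By Lemma~\ref{one}(b),
\[
\|q_1^\chi\Theta\|\lesssim\eps,\qquad\int\sup_{x_0}|q_1^\chi X|^2\dd Z\le\|q_1^\chi X\|\,\|\partial_{x_0}X\|\lesssim\eps .
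\]
In $\int(\mathcal M(z_1)-b_w)\ol{X(x_1,Z)}\,\Theta(Z)\dd Z$ we may therefore replace $X$ by $p_1^\chi X$ and $\Theta$ by $p_1^\chi\Theta$, with an error $O(\eps^{1/2})$. The $y_1$-integral is then the one in \eqref{avg}, and what is left is $O(\eps^{1/4})$. This proves \eqref{soft} and the proposition.\qed

\subsection{Proof of Proposition~\ref{count}}

Let $\psi=\psi(t)$ and $\xi=A^{k-1}\psi$. This is a symmetric function of $n=N-k+1$ particles, which we now label $1,\dots,n$. We claim that
\begin{equation}\label{orth}
\|q_1\xi\|^2\le\frac{\alpha_k}k,\qquad\|q_1q_2\xi\|^2\le\frac{4\alpha_k}{k^2},\qquad\|\partial_{x_1}q_1q_2\xi\|^2\lesssim\frac1k .
\end{equation}
Expand the identity as $\prod_{j\le k}(p_j+q_j)$. The $k$ terms with exactly one factor $q$ map $\psi$ to orthogonal vectors of norm $\|q_1\xi\|$, and all of them are orthogonal to $p_1\cdots p_k\psi$. This gives the first bound, and hence
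\[
\alpha_{k+1}=\alpha_k+\|q_1A\xi\|^2\le2\alpha_k .
\]
The same argument with $k+1$ particles and two factors $q$ gives $\binom{k+1}2\|q_1q_2\xi\|^2\le\alpha_{k+1}$, which is the second bound. For the third, apply the first argument to $\partial_{x_1}q_1\psi$. This function is symmetric in the other $N-1$ variables and has norm $O(1)$.

By definition, $\cC(\xi,A\xi)=\langle\xi,(\delta_{12}-|\Phi(x_1)|^2)p_1\xi\rangle$. Insert $p_1+q_1$ on the left, and $p_2+q_2$ on both sides. The terms with $p_1$ on the left add up to a real number. The term with $p_2$ on both sides vanishes, because $p_2\delta_{12}p_2=|\Phi(x_1)|^2p_2$. The term $\langle q_1p_2\xi,\delta_{12}p_1q_2\xi\rangle$ is real, as one sees by exchanging the two particles. Thus
\begin{equation}\label{two}
\Imag\cC(\xi,A\xi)=\Imag\big\langle q_1q_2\xi,(\delta_{12}-|\Phi(x_1)|^2)p_1q_2\xi\big\rangle+\Imag\big\langle q_1q_2\xi,\delta_{12}\,p_1p_2\xi\big\rangle .
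\end{equation}
By \eqref{tr} and \eqref{orth}, the first term is bounded by a constant times
\[
\Big(\frac{\alpha_k}{k^2}\Big)^{1/4}\Big(\frac1k\Big)^{1/4}\Big(\frac{\alpha_k}k\Big)^{1/2}+\frac{\alpha_k}k=\frac1k\Big(\alpha_k^{3/4}k^{-1/4}+\alpha_k\Big)\lesssim\frac1k\Big(\alpha_k+\frac1k\Big).
\]

In the second term of \eqref{two} we replace $\delta_{12}$ by $d_{12}$, where $d_{ij}=k^3\,\one_{\{|x_i-x_j|\le1/(2k^3)\}}$. Functions in $H^1(\R)$ are H\"older continuous with exponent $1/2$, so the error is bounded by a constant times
\[
k^{-3/2}\big(\|\partial_{x_1}q_1q_2\xi\|+\|q_1q_2\xi\|\big)\lesssim k^{-2}.
\]
We now average over the second particle, as in \cite{P2}:
\[
|\langle q_1q_2\xi,d_{12}p_1p_2\xi\rangle|\le\frac{\|q_1\xi\|}{n-1}\Big\|\sum_{j=2}^nq_jd_{1j}p_1p_j\xi\Big\| .
\]
In the squared norm of the sum, each diagonal term is at most $\|d_{12}p_1\|^2\lesssim k^3$. Each off-diagonal term equals
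\[
\Big\langle\sqrt{d_{12}}\,p_2\sqrt{d_{13}}\,p_1q_3\xi,\ \sqrt{d_{13}}\,p_3\sqrt{d_{12}}\,p_1q_2\xi\Big\rangle ,
\]
which is $O(\|q_1\xi\|^2)$ because $\|\sqrt{d_{ij}}\,p_i\|\le\|\Phi\|_\infty$. The second term of \eqref{two} is therefore bounded by a constant times
\[
k^{-2}+\|q_1\xi\|\Big(\|q_1\xi\|^2+\frac{k^3}N\Big)^{1/2}\lesssim\frac1k\Big(\alpha_k+\frac1k+\frac{k^4}N\Big).
\]
This completes the proof.\qed

\appendix
\section{Well-posedness and initial data}\label{app}

\emph{The many-body equation.} The form $Q_N^+$ is closed on $\cQ_N$. By \eqref{stab}, whose proof uses only Lemma~\ref{one}(b) and (c), the form $Q_N^t$ is closed and bounded below on the same domain. It defines a self-adjoint operator in the $L^2$-closure of $\cQ_N$. If $w$ has a hard core, this closure is a proper subspace of the symmetric $L^2$ functions.

The time dependence is a bounded $C^1$ perturbation, so there is a unitary propagator that preserves the operator domain \cite[Section~X.12]{RS}. For data in that domain, differentiation gives
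\[
\frac{\mathrm d}{\mathrm dt}E^\psi(t)=\Tr\big(\gamma_1(t)\dot V(t)\big).
\]
Together with \eqref{stab}, this bounds the propagator on $\cQ_N$, locally uniformly in time. By density, data in $\cQ_N$ give solutions in $C(\R,\cQ_N)\cap C^1(\R,\cQ_N^*)$. These satisfy the same energy identity, and $\ii\langle\Theta,\dot\psi\rangle=Q_N^t(\Theta,\psi)$ for all $\Theta\in\cQ_N$.

\emph{The effective equation.} The potential in \eqref{NLS} belongs to $C(\R,W^{1,\infty}(\R))$, and $H^1(\R)$ is an algebra. The contraction principle gives a unique local solution in $C(H^1)\cap C^1(H^{-1})$; see \cite{Caz}. Its mass is conserved, and
\[
\frac{\mathrm d}{\mathrm dt}E^\Phi(t)=\int\dot V(t,c(x))|\Phi|^2\dd x .
\]
To justify this identity, insert frequency cut-offs into the data and on both sides of the potential and nonlinear terms. The truncated solutions converge in $C(H^1)$ by the same contraction estimate. Since $\|\Phi\|_4^4\le\|\Phi\|^3\|\Phi'\|$, the energy controls the $H^1$ norm for either sign of $b$. The solution is thus global, and $\|\Phi(t)\|_{H^1}\lesssim1$ for $|t|\le T$.

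\emph{Initial data.} Let
\[
\Psi=f_\ell\Big(\min_{i<j}|z_i-z_j|\Big)\,\ph(0)^{\otimes N}.
\]
As in \eqref{cost}, each pair contributes $O(\eps^{-2}\sigma)=O(1/N)$ to the energy, so $Q_N^+[\Psi]\lesssim N$. Moreover,
\[
\|\Psi-\ph(0)^{\otimes N}\|^2\lesssim N^2\ell^3\eps^{-2}=\eps^{5/2}/N .
\]
Hence $\Psi/\|\Psi\|$ has bounded energy per particle and satisfies $\alpha(0)\lesssim\eps^{5/2}/N$.

\end{document}
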